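\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Explicit line integrals for the stress fields of dislocations in arbitrary finite samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known line integral for the stress of a dislocation in a finite sample contains a vector potential that must be found anew for each geometry. Here one formula is shown to give the whole integrand for every sample, as an integral of derivatives of the Green's function along a straight ray. It is proved for bounded Lipschitz samples with bounded measurable anisotropic moduli, polycrystals included. For smooth samples, lines that end on the free surface are represented without closing arcs, by an integrand with an optimal inverse square bound that is uniform up to the surface. The only correction is a finite sum of Volterra states, which is needed exactly when the sample has handles. A causal formula is given for moving dislocations. For an arbitrary dislocation in an isotropic ball, the integrand is reduced to one quadrature of elementary functions.
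\end{abstract}

\section{Introduction}

Mura (1963) expressed the stress of a dislocation loop in an infinite homogeneous medium as an integral along the loop. Arias (1997) and Arias and Lund (1999) extended this to homogeneous samples with free surfaces. For a stationary loop $\Gamma$ with Burgers vector $b$ they found
\beq
\sigma_{pq}(x)=b_iC_{pqlm}\oint_\Gamma dy_k\,
\{\epsilon_{kjl}\sigma^{Gm}_{ij}(y,x)-A^{ilm}_k(y,x)\}\:,
\label{old}
\eeq
where $\sigma^{Gm}$ is the stress of the sample's Green's function. The potential $A$ is defined only implicitly, by a curl equation, which they solved for the isotropic half space and plate. A line that reaches the surface has to be closed by an arc on it, and that arc contributes.

The other explicit integrands known to me also concern flat boundaries: the half space (Gosling and Willis 1994), bimaterials (Akarapu and Zbib 2009, Chu et al.\ 2012) and layered solids (Gao and Larson 2015). For other shapes one solves an image problem for each configuration (Van der Giessen and Needleman 1995), closing the lines by virtual segments (Deng, El-Azab and Larson 2008). There are spectral solvers for cylinders and spherical voids (Weinberger and Cai 2007, Wang, Zhang and Cai 2019), and series solutions for circular prismatic loops in spherical bodies (Kolesnikova et al.\ 2013).

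This paper determines the integrand for all bounded samples at once. Let $\Sigma^{pq}_{ij}(z,x)=-C_{pqlm}(x)\,\partial\sigma^{Gm}_{ij}(z,x)/\partial x_l$ for $z$ in the sample, and let $\Sigma=0$ for $z$ outside it. The main result is
\beq
\sigma_{pq}(x)=b_i\oint_\Gamma K^{pq}_{ik}(x,y)\,dy_k\:,
\label{main}
\eeq
with
\beq
K^{pq}_{ik}(x,y)=\epsilon_{klj}\,(y-x)_l\int_1^\infty
\Sigma^{pq}_{ij}\big(x+s(y-x),x\big)\,s\,ds\:.
\label{K}
\eeq
The Green's function is still the input, as in Eq.~(\ref{old}), but no further equation has to be solved. The sample may have edges, cavities and handles, and its moduli may be discontinuous (Theorem 1). For smooth samples the closing arcs can be eliminated while keeping the bound $|x-y|^{-2}$ up to the surface, and the topological obstruction to doing so is determined exactly (Theorem 2). Theorem 3 treats moving lines in smooth samples.

The idea is that a traction-free stress, extended by zero, is divergenceless across the free surface. One may then take as slip surface the shadow that $\Gamma$ casts when lit from $x$. This is Poincar\'e's homotopy formula, familiar in defect theory (Edelen and Lagoudas 1988), run outwards instead of inwards. In an infinite medium, scaling along rays from the field point also underlies the formulae of Brown (1967) and Indenbom and Orlov (1968).

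Two difficulties arise in a finite sample. First, for rough moduli $\Sigma$ is defined only almost everywhere (compare Conlon, Giunti and Otto 2017), whereas a shadow has zero volume and moves with $x$. To deal with this I combine higher integrability (Meyers 1963) with a separable expansion of the kind used by Bebendorf and Hackbusch (2003). Second, in a non convex sample the shadow of a closing arc can enter the material, and its contribution must be removed with uniform bounds. A related kernel problem for the div-curl system was solved by Enciso, Garc\'{\i}a-Ferrero and Peralta-Salas (2018). The residual stress states of multiply connected bodies are due to Volterra (1907).

\section{Influence functions of finite samples}

\subsection{Stationary case}

The sample $\Omega\subset\R^3$ is a bounded connected Lipschitz domain. Its moduli $C_{ijkl}(x)$ are bounded and measurable, have the usual symmetries, and are uniformly positive on symmetric tensors. The sample is called \emph{smooth} if $\partial\Omega$ is $C^\infty$ and $C\in C^\infty(\overline\Omega)$. The letter $c$ denotes constants.

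An imposed distortion $f_{ij}$ produces a displacement $u$ and a stress $Pf$ given by
\beq
Pf=C(f+\nabla u)\:,\qquad
\int_\Omega Pf:\nabla v=0\quad\hbox{for all smooth $v$ on }\R^3\:.
\label{P}
\eeq
The second condition expresses both equilibrium and the free surface condition. By Korn's inequality, $P$ is bounded on $L^2(\Omega)$. It is symmetric, since $\int Pf:f'=\int C(f+\nabla u):(f'+\nabla u')$.

\begin{lemma}
There is $\kappa\in(2,6)$, with conjugate exponent $\kappa'$, such that:

(a) $P$ is bounded on $L^{\kappa'}(\Omega)$, and $P\nabla v=0$ for $v\in W^{1,\kappa'}(\Omega)$.

(b) For concentric balls $B_r\subset B_{3r}\subset\Omega$ there are tensor fields $a_k\in L^\kappa(\Omega\setminus B_{3r})$ and $e_k\in L^2(B_r)$ such that, for all $f\in L^{\kappa'}$ vanishing in $B_{3r}$,
\beq
Pf\big|_{B_r}=\sum_k e_k\int a_k:f\:,\qquad
\sum_k\|a_k\|_\kappa\|e_k\|_2<\infty\:.
\label{sep}
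\eeq
\end{lemma}

\begin{proof}
(a) Let $R$ be the $L^2$ projection on rigid motions, and put
$\langle{\cal A}u,v\rangle=\int C\nabla u:\nabla v+\int Ru\cdot v$.
Then ${\cal A}:W^{1,q}\to(W^{1,q'})^*$ is bounded for $1<q<\infty$ and invertible for $q=2$. These spaces form complex interpolation scales, on which invertibility is an open condition in $q$ (Shneiberg 1974). Hence ${\cal A}$ is invertible for some $q=\kappa'\in(6/5,2)$.

Solve $\langle{\cal A}u,v\rangle=-\int Cf:\nabla v$. Rigid test fields give $Ru=0$, so Eq.~(\ref{P}) holds. For $f=\nabla v$ the solution is $u=Rv-v$, and $Pf=0$.

(b) Let $\chi\in C_c^\infty(B_{3r})$ equal one on $B_{2r}$. Testing Eq.~(\ref{P}) with $\chi v$ gives
\[
\int C\nabla(\chi u):\nabla v=\int C(u\otimes\nabla\chi):\nabla v-\int C\nabla u:(v\otimes\nabla\chi)\:.
\]
Since $W^{1,\kappa'}\subset L^2$ and $W^{1,2}\subset L^\kappa$, the right side is at most $c\|f\|_{\kappa'}\|v\|_{W^{1,2}}$. As ${\cal A}$ is invertible for $q=2$ and injective for $q=\kappa'$, it follows that $\|\chi u\|_{W^{1,2}}\le c\|f\|_{\kappa'}$.

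Let $X(\varrho)$ be the Hilbert space of $W^{1,2}(B_\varrho)$ solutions of ${\rm div}\,C\nabla u=0$. Testing with $u$ times a squared cutoff and using Korn's inequality gives
\[
\|u\|_{W^{1,2}(B_\varrho)}\le c\|u\|_{L^2(B_{\varrho'})}\qquad
\hbox{for }u\in X(\varrho'),\ \varrho<\varrho'\:.
\]
The restriction $X(\varrho')\to X(\varrho)$ therefore has singular values $O(k^{-1/3})$, like the embedding $W^{1,2}\subset L^2$. The restriction $X(2r)\to X(r)$ is a product of four such maps, so its singular values are $O(k^{-4/3})$, which is summable. Compose its singular value expansion with the bounded maps $f\mapsto u|_{B_{2r}}$ and $u\mapsto C\nabla u$. This gives Eq.~(\ref{sep}).
\end{proof}

Thus $P$ has a kernel off the diagonal, the influence function $\Sigma$:
\beq
(Pf)_{pq}(x)=\int_\Omega\Sigma^{pq}_{ij}(z,x)f_{ij}(z)\,dz\:,\qquad x\notin{\rm supp}\,f\:.
\eeq
It is the function named in the Introduction, since by reciprocity $u_m(x)=-\int\sigma^{Gm}_{ij}(z,x)f_{ij}(z)\,dz$. (In a bounded free sample, the point force defining the Green's function is balanced by subtracting its projection on rigid motions.) The indices $pq$ will usually be omitted.

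Pointwise values are fixed as follows. Set $\Sigma(z,x)=0$ for $z\notin\Omega$. Let $\eta_\delta$ be a radially decreasing mollifier of radius $\delta$, and put $\Sigma^\delta(\cdot,x)=\eta_\delta*\Sigma(\cdot,x)$ away from $x$. For $z\in\Omega$, the value $\Sigma(z,x)$ is $\lim_{\delta\to0}\Sigma^\delta(z,x)$, or zero if there is no limit. This is the ordinary value wherever $\Sigma$ is continuous.

Apply $P\nabla v=0$ to a countable dense family of smooth fields $v$, which need not vanish on $\partial\Omega$. For almost every $x$ this gives, in the sense of distributions,
\beq
\frac{\partial}{\partial z_j}\Sigma_{ij}(z,x)=0\quad\hbox{in }\R^3\setminus\{x\}\:.
\label{div}
\eeq

\begin{lemma}
In a smooth sample, $\Sigma$ extends continuously from the interior to all $z\neq x$ in $\overline\Omega$. Its boundary values in $z$ satisfy $\Sigma_{ij}n_j=0$, and $|\Sigma(z,x)|\le c|z-x|^{-3}$ with $c$ depending only on the sample.
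\end{lemma}

\begin{proof}
Suppose $\sigma'=C\nabla u$ is equilibrated in $\Omega\cap B(x,r)$ and traction-free on $\partial\Omega\cap B(x,r)$, with $r\le{\rm diam}\,\Omega$. The local estimates of Agmon, Douglis and Nirenberg (1964), with scaling and Korn's inequality, give
\beq
|\sigma'(x)|+r|\nabla\sigma'(x)|\le c\,r^{-3/2}\|\sigma'\|_{L^2(\Omega\cap B(x,r))}\:.
\label{loc}
\eeq
Take $r=|z-x|/4$ and intersect all balls with $\Omega$. By Eq.~(\ref{loc}), $P$ maps $L^2(B(z,2r))$ to $L^\infty(B(x,r))$ with norm at most $cr^{-3/2}$. By symmetry it maps $L^1(B(x,r))$ to $L^2(B(z,2r))$ with the same bound.

A second use of Eq.~(\ref{loc}), at the points of $B(z,r)$, bounds the kernel by $cr^{-3}$ and its gradient in one variable by $cr^{-4}$. Symmetry bounds the other gradient, which gives continuity. The boundary condition then follows from Eq.~(\ref{div}).
\end{proof}

A \emph{loop} $\Gamma$ is a finite sum of closed, oriented, piecewise $C^1$ curves in $\R^3$. The dislocation line is $L=\Gamma\cap\Omega$, and the rest of $\Gamma$ consists of closing arcs. Networks follow by superposition. The length of $\Gamma$ in any ball is at most a constant times the radius. Hence the Biot--Savart field
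\[
H_\Gamma(z)=\frac1{4\pi}\oint_\Gamma\frac{dy\times(z-y)}{|z-y|^3}
\]
is bounded by $c/{\rm dist}(z,\Gamma)$ and belongs to $L^{\kappa'}(\Omega)$. The stress of the dislocation is
\beq
\sigma=P(b\otimes H_\Gamma)\:.
\label{def}
\eeq
This is the usual Volterra solution. Indeed, off a surface $S$ bounded by $\Gamma$ one has $H_\Gamma=\nabla\omega$, where $\omega$ has a unit jump across $S$. The displacement $b\omega+u$ then jumps by $b$, and its stress is equilibrated and traction-free.

\subsection{Non stationary case}

Let the sample be smooth, with a smooth positive density $\rho$. Hats denote Laplace transforms in time, with parameter $\lambda>0$. Inertia adds $\lambda^2\int\rho\,u\cdot v$ to the integral in Eq.~(\ref{P}), and the problem remains symmetric and elliptic.

Its kernel $\hat\Sigma(z,x;\lambda)$ is therefore the transform of the stress $\Sigma(z,x;t)$ radiated by an impulsive point distortion at $x$. Let $J_i(z,x;t)$ be the momentum density of that wave. Both transforms are smooth for $z\in\overline\Omega\setminus\{x\}$, and $\hat\Sigma$ is traction-free. After extension by zero, the equation of motion reads
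\beq
\frac{\partial}{\partial z_j}\hat\Sigma_{ij}=\lambda\hat J_i\quad\hbox{in }\R^3\setminus\{x\}\:.
\label{divt}
\eeq

Let $\Gamma(t)$ be at rest, with its static stress, for $t\le0$. Afterwards let it move smoothly, with bounded length and bounded velocity $V$, at a distance from $x$ that is bounded below. The surface $S(t)$ swept up to time $t$ has boundary $\Gamma(t)-\Gamma(0)$ and area element $(V\times dy)\,dt'$. The standard slip surface representation (Arias and Lund 1999) is
\beq
\sigma(x,t)-\sigma(x,0)=b_i\int_0^tdt'\int_{S(t')}\Sigma_{ij}(z,x;t-t')\,dS_j\:.
\label{volt}
\eeq
The kernels are distributions in $t$, and all time dependent formulae are understood through their Laplace transforms.

\section{Stress fields as explicit line integrals}

\subsection{Stationary case}

\begin{theorem}
For every sample, every loop $\Gamma$ and almost every $x\in\Omega$, the double integral in Eqs.~(\ref{main}) and (\ref{K}) converges absolutely and equals the stress (\ref{def}).

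If $\Omega$ is convex, $\Gamma$ may be replaced by $L$. If the sample is smooth, the formula holds for every $x\in\Omega\setminus\Gamma$, and $|K(x,y)|\le c|x-y|^{-2}$ with $c$ depending only on the sample.
\end{theorem}

No transversality is assumed. The line may cross grain boundaries, lie in them, or graze the surface.

\begin{proof}
\emph{Step 1: the ray identity.} Let $F$ be a smooth vector field of bounded support. Put $Y=y-x$ and $z=x+sY$. Expanding the curl gives
\[
s\,{\rm curl}_y\,[F(z)\times Y]=\frac{d}{ds}[s^2F(z)]-s^2\,Y\,({\rm div}F)(z)\:.
\]
Integration over $s\ge1$ yields
\beq
F(y)={\rm curl}_y\int_1^\infty Y\times F(z)\,s\,ds-Y\int_1^\infty({\rm div}F)(z)\,s^2ds\:.
\label{ray}
\eeq
If $x$ lies inside a ball and $y$ outside it, only values of $F$ outside that ball are used.

\emph{Step 2: the mollified formula.} Fix concentric balls $B_r\subset B_{6r}\subset\Omega\setminus\Gamma$ with centre $x_0$. The exterior of a ball is simply connected, so $\Gamma$ bounds a surface $S$ (a Lipschitz chain) that avoids $B_{5r}$. For $\delta<r$ put $f_\delta=b\otimes\eta_\delta*(n\,dS)$.

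The smooth fields $\eta_\delta*(n\,dS)$ and $\eta_\delta*H_\Gamma$ have the same curl in $\R^3$, so they differ by a gradient. Lemma 1(a) gives
\beq
Pf_\delta=P(b\otimes\eta_\delta*H_\Gamma)\longrightarrow\sigma\quad\hbox{in }L^{\kappa'}(\Omega)\:.
\label{left}
\eeq
Let $K^\delta$ be Eq.~(\ref{K}) with $\Sigma^\delta$ in place of $\Sigma$. Apply Eq.~(\ref{ray}) to the rows of $\Sigma^\delta$, which are divergenceless by Eq.~(\ref{div}). Stokes' theorem gives, for almost every $x\in B_r$,
\beq
Pf_\delta(x)=b_i\int_S\Sigma^\delta_{ij}(z,x)\,dS_j=b_i\oint_\Gamma K^\delta_{ik}(x,y)\,dy_k\:.
\label{moll}
\eeq
Since $\Omega$ is bounded, only $s\le s_0$ contributes, for some fixed $s_0$.

\emph{Step 3: restriction to shadows.} For a function $a\ge0$ on $\R^3$ define
\[
{\cal T}a(x)=\oint_\Gamma|dy|\int_1^{s_0}a\big(x+s(y-x)\big)\,ds\:.
\]
Put $s=1+t$, and change variables from $x$ to $z=(1+t)y-tx$. For given $z$, the condition $x\in B_r$ becomes $|(1+t)y-tx_0-z|<tr$. This confines $y$ to a part of $\Gamma$ of length at most $ct$. Since $dx=t^{-3}dz$,
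\[
\int_{B_r}dx\oint_\Gamma a(z)^\kappa\,|dy|\le c\,t^{-2}\|a\|_\kappa^\kappa\:.
\]
H\"older's inequality in $y$ and Minkowski's inequality in $t$ now give
\beq
\|{\cal T}a\|_{L^\kappa(B_r)}\le c\|a\|_\kappa\int_0^{s_0-1}t^{-2/\kappa}dt\le c\|a\|_\kappa\:.
\label{shadow}
\eeq
The last integral is finite precisely because $\kappa>2$.

Extend the fields $a_k$ of Lemma 1 by zero, and let $a_k^*$ be their Hardy--Littlewood maximal functions, so that $\|a_k^*\|_\kappa\le c\|a_k\|_\kappa$. For $z$ outside $B_{4r}$ and all $\delta<r$,
\[
|\Sigma^\delta(z,x)|\le\sum_k|e_k(x)|\,a_k^*(z)\:.
\]
By Eqs.~(\ref{sep}) and (\ref{shadow}), $\sum_k|e_k|\,{\cal T}a_k^*$ is integrable on $B_r$. Hence this majorant is integrable in $(y,s)$ for almost every $x$.

Next apply Eq.~(\ref{shadow}) to the indicator of the null set formed by $\partial\Omega$ and the non Lebesgue points of the $a_k$. For almost every $x$, the point $z$ avoids that set for almost every $(y,s)$. Where in addition the majorant is finite, the series for $\Sigma^\delta$ may be passed to the limit term by term, so $\Sigma^\delta(z,x)\to\Sigma(z,x)$.

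Dominated convergence in Eq.~(\ref{moll}), together with Eq.~(\ref{left}), proves Eq.~(\ref{main}) almost everywhere in $B_r$. Countably many such balls cover $\Omega\setminus\Gamma$.

\emph{Step 4: convex and smooth samples.} If $\Omega$ is convex and $y\notin\Omega$, the ray beyond $y$ misses $\Omega$, so $K(x,y)=0$.

In a smooth sample, Lemma 2 gives $|K|\le c|Y|^{-2}\int_1^\infty s^{-2}ds$. Both sides of Eq.~(\ref{moll}) are now continuous, so it holds at $x=x_0$. As $H_\Gamma$ is harmonic off $\Gamma$, the difference $\eta_\delta*H_\Gamma-H_\Gamma$ vanishes in $B_{3r}$. Lemma 1(b) and Eq.~(\ref{loc}) then show that $Pf_\delta(x_0)\to\sigma(x_0)$.

Let $l$ be arclength on $\Gamma$. The integrand on the right of Eq.~(\ref{moll}) is $b_i\Sigma^\delta_{ij}N_j$, with $N=\partial_lz\times\partial_sz$. It is uniformly bounded, and it converges to $b_i\Sigma_{ij}N_j$ wherever $z\notin\partial\Omega$.

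It remains to consider the parameters with $z(l,s)\in\partial\Omega$. The gradient of a Lipschitz function vanishes almost everywhere on its zero set. Apply this to a defining function of $\partial\Omega$ composed with $z(l,s)$. For almost all such parameters, $N$ is then parallel to the normal $n(z)$, and $\Sigma^\delta_{ij}N_j\to0$ by Lemma 2. Dominated convergence proves the formula at the arbitrary point $x_0$.
\end{proof}

\subsection{Stationary lines that end on the free surface}

In this subsection the sample is smooth and $E=\R^3\setminus\Omega$. Loops consist of finitely many arcs, each lying either in $E$ or, apart from its ends, in $\Omega$. Constants depend only on the sample and on the following choices.

Let $g$ be the number of handles, that is, the first Betti number of $\Omega$. Choose loops $\ell_1,\dots,\ell_g$ in $\Omega$ that form a homology basis. By Alexander duality there are loops $\gamma_1,\dots,\gamma_g$ outside $\overline\Omega$ with linking numbers ${\rm Lk}(\gamma_a,\ell_{a'})=\delta_{aa'}$. Fix $\delta_0$ smaller than the distances from the $\ell_a$ to $\partial\Omega$. With ${\bf e}_i$ the Cartesian basis, define
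\[
\theta^a=\eta_{\delta_0}*H_{\ell_a}\:,\qquad
m_a(\Gamma)=\oint_\Gamma\theta^a\cdot dy\:,\qquad
\tau^a_i=P({\bf e}_i\otimes H_{\gamma_a})\:.
\]
If $\Gamma$ stays farther than $\delta_0$ from $\ell_a$, then $m_a(\Gamma)={\rm Lk}(\Gamma,\ell_a)$. The $\tau^a_i$ are Volterra states, stresses present with no line in the material.

\begin{theorem}
There is a kernel $\tilde K$, independent of the dislocation, with $|\tilde K(x,y)|\le c|x-y|^{-2}$ for all $x\ne y$ in $\Omega$, such that for every loop and every $x\in\Omega\setminus L$
\beq
\sigma(x)=b_i\int_L\tilde K_{ik}(x,y)\,dy_k+\sum_{a=1}^gm_a(\Gamma)\,b_i\tau^a_i(x)\:.
\label{open}
\eeq
The $3g$ fields $\tau^a_i$ are bounded and linearly independent. Consequently, $L$ and $b$ determine the stress of every dislocation if and only if $g=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: a potential on the surface.} By Theorem 1, $\tau^a_i(x)=\oint_{\gamma_a}K_{ik}dy_k$. This is bounded because $\gamma_a$ is at a positive distance from $\Omega$. Put
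\[
K'_{ik}(x,y)=K_{ik}(x,y)-\sum_a\tau^a_i(x)\,\theta^a_k(y)\:.
\]
Then $|K'|\le c|x-y|^{-2}$ for $y\in\overline\Omega$.

For a loop $\gamma\subset E$, the field $H_\gamma-\sum_am_a(\gamma)H_{\gamma_a}$ is curl-free in $\Omega$ and has zero circulation on each $\ell_a$. It is thus the gradient of a $W^{1,\kappa'}$ function and produces no stress. By Theorem 1 this says $\oint_\gamma K'_{ik}dy_k=0$. (For the half space, the independence of the closing arc was noticed by Arias and Lund 1999.)

Since $\Omega$ is connected, each component of $E$ has a connected boundary. Fix $x$, and on each such boundary choose a point $y_0$ farthest from $x$. For $y$ on the same boundary put
\[
\phi_i(y)=\int_{y_0}^yK'_{ik}(x,z)\,dz_k\:,
\]
along any path in $E$.

\emph{Step 2: the bound $|\phi(y)|\le c/|x-y|$.} There is $r_0>0$ such that, within distance $2r_0$ of any $y\in\partial\Omega$, the surface is a graph of slope at most one over the tangent plane at $y$. Follow this graph from $y$, above the straight segment of length $r_0$ that points away from the projection of $x$. Any direction will do if that projection is $y$.

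At parameter $t$ the path satisfies $|z-x|\ge t$ and $|z-x|\ge|y-x|-2t$. Hence $4|z-x|\ge|y-x|+t$, and the path contributes at most $c/|x-y|$.

The end of this path and the point $y_0$ are at distances from $x$ that are bounded below. Join them by a shortest geodesic of the surface, making a detour around a small disc of fixed radius if it passes near $x$. The resulting path has bounded length and keeps a fixed distance from $x$. It contributes at most a constant, which proves the bound since $\Omega$ is bounded.

\emph{Step 3: extension into the sample.} We claim that for all $y,z\in\partial\Omega$
\beq
|\phi(y)-\phi(z)|\le c\,\frac{|y-z|}{|y-x|\,|z-x|}\:.
\label{lip}
\eeq
Fix a small $\varepsilon>0$. If $|y-z|\le\varepsilon|y-x|$, integrate $K'$ along a path of length at most $2|y-z|$ in the local graph. Otherwise $|y-x|+|z-x|\le c|y-z|$, and the claim follows from Step 2.

The fraction in Eq.~(\ref{lip}) equals $|y^*-z^*|$, where $y^*=(y-x)/|y-x|^2$. So $\phi$ is Lipschitz on the inverted surface, with a constant independent of $x$. Whitney's operator extends a Lipschitz function from any closed set to $\R^3$, smoothly off the set, and increases the Lipschitz constant by at most a universal factor (Stein 1970, Ch.~VI).

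Inverting back, we obtain an extension of $\phi$ that is smooth in $\Omega\setminus\{x\}$, is continuous up to $\partial\Omega$, and satisfies $|\nabla\phi(y)|\le c|x-y|^{-2}$. Define
\[
\tilde K_{ik}=K'_{ik}-\partial\phi_i/\partial y_k\:.
\]
The integral of $K'$ along each arc in $E$ is the increment of $\phi$ between its ends. The increments of $\phi$ around $\Gamma$ sum to zero. Therefore $\oint_\Gamma K'_{ik}dy_k=\int_L\tilde K_{ik}dy_k$, and Theorem 1 gives Eq.~(\ref{open}).

\emph{Step 4: independence.} Suppose $\sum_ab^a_i\tau^a_i=0$ for some vectors $b^a$. The corresponding distortion $\sum_ab^a\otimes H_{\gamma_a}+\nabla u$ is curl-free and has zero strain. It is locally the gradient of a rigid motion, and hence constant. Its circulation along $\ell_a$, which equals $b^a$, must then vanish.

Finally, if $g>0$ and $b\ne0$, the loops $\Gamma$ and $\Gamma+\gamma_1$ have the same $L$, while their stresses differ by $b_i\tau^1_i\neq0$.
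\end{proof}

Let $\Theta$ be the supremum, over all balls, of the length of $L$ in the ball divided by its radius. Integration in the distance from $x$ gives $\int_L|x-y|^{-2}|dy|\le2\Theta/{\rm dist}(x,L)$. Hence
\beq
|\sigma(x)|\le c\,|b|\Big(\frac{\Theta}{{\rm dist}(x,L)}+\sum_a|m_a(\Gamma)|\Big)\:.
\label{bound}
\eeq
The constant does not deteriorate when $x$ or $L$ approaches the surface, or when $L$ emerges at a grazing angle. Eq.~(\ref{edge}) below attains the order $1/{\rm dist}(x,L)$ for a straight line, so the exponent $2$ in Theorem 2 cannot be lowered.

\subsection{Non stationary case}

Arias (1997) gave a line integral for $\partial\sigma/\partial t$, and Theorem 1 supplies its initial value explicitly. The ray construction also gives the stress itself in Mura's form, with separate terms for the position and the velocity of the line. Let $K(x,y;t)$ be Eq.~(\ref{K}) with $\Sigma(z,x;t)$ in place of $\Sigma(z,x)$, and let
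\[
M_i(x,y;t)=\int_1^\infty J_i\big(x+s(y-x),x;t\big)\,s^2ds\:.
\]

\begin{theorem}
Under the assumptions of Section 2.2,
\begin{align}
\sigma(x,t)={}&b_i\oint_{\Gamma(0)}\Big\{K_{ik}(x,y)-\int_0^tK_{ik}(x,y;t')\,dt'\Big\}\,dy_k\nonumber\\
&+b_i\int_0^tdt'\oint_{\Gamma(t')}K_{ik}(x,y;t-t')\,dy_k\nonumber\\
&-b_i\int_0^tdt'\oint_{\Gamma(t')}M_i(x,y;t-t')\,(y-x)\cdot(V\times dy)\:.
\label{dyn}
\end{align}
The kernels $K(x,y;t)$ and $M(x,y;t)$ vanish for $t<|x-y|/v_{\max}$, where $v_{\max}$ is the largest sound speed in the sample. In a convex sample only the part of the loop inside $\Omega$ contributes.
\end{theorem}

\begin{proof}
Mollify in $z$ as before. Eqs.~(\ref{divt}) and (\ref{ray}) and Stokes' theorem give
\[
\int_{S(t)}\hat\Sigma^\delta_{ij}\,dS_j=
\Big(\oint_{\Gamma(t)}-\oint_{\Gamma(0)}\Big)\hat K^\delta_{ik}\,dy_k
-\lambda\int_0^tdt'\oint_{\Gamma(t')}\hat M^\delta_i\,(y-x)\cdot(V\times dy)\:.
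\]
Let $\delta\to0$. The terms with $\hat\Sigma^\delta$ and $\hat K^\delta$ converge by the tangency argument in Step 4 of Theorem 1. The last term integrates $\hat J^\delta$ against the Jacobian of $(t',l,s)\mapsto z$. By the area formula this Jacobian vanishes almost everywhere on the preimage of $\partial\Omega$, so that term converges too.

Multiply by $b_ie^{-\lambda t}$ and integrate over $t>0$. The factor $\lambda$ cancels the integration over $t'$. By Eq.~(\ref{volt}), and Theorem 1 for $\sigma(x,0)$, the result is the Laplace transform of Eq.~(\ref{dyn}).

By finite speed of propagation, $\Sigma$ and $J$ vanish for $t<|z-x|/v_{\max}$. Every point of the ray has $|z-x|\ge|y-x|$, which proves causality. The statement on convex samples follows as in Theorem 1.
\end{proof}

\section{Examples for the stationary case}

\subsection{A screw dislocation normal to a flat surface}

The isotropic half space $x_3>0$ is unbounded, so this example is a check of Eq.~(\ref{K}) rather than an application of Theorem 1. Take a screw dislocation along the $x_3$ axis and the surface point $x=(r,0,0)$. With $X=z-x$, Cerruti's solution for a tangential force (Johnson 1985) gives
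\[
\sigma^{Gm}_{3j}=-\frac{3X_mX_jX_3}{2\pi|X|^5}\:,\qquad m=1,2\:.
\]
The shadow lies in the plane $X_2=0$. There, with $\mu$ the shear modulus,
\[
\Sigma^{12}_{32}=\mu\Big(\frac{\partial\sigma^{G2}_{32}}{\partial X_1}
+\frac{\partial\sigma^{G1}_{32}}{\partial X_2}\Big)=-\frac{3\mu X_1X_3}{2\pi|X|^5}\:.
\]
This is homogeneous of degree $-3$, so the $s$ integral contributes a factor one, and
\beq
\sigma_{r\theta}(r,0)=-\frac{3\mu b}{2\pi}\int_0^\infty\frac{r^2y_3\,dy_3}{(r^2+y_3^2)^{5/2}}=-\frac{\mu b}{2\pi r}\:.
\eeq
This agrees with the value $-(\mu b/2\pi)\int_0^\infty J_2(kr)\,dk$, with $J_2$ a Bessel function, that Arias (1997) obtained by the method of Eshelby and Stroh (1951).

\subsection{An arbitrary dislocation in an isotropic ball}

Take the unit ball, with Poisson's ratio $-1<\nu<1/2$. It is convex, so Eq.~(\ref{main}) is an integral over $L$ alone. To find $\Sigma$ we use the known fact that vector spherical harmonics diagonalize the elastic boundary operators of a sphere (Deng, Li and Liu 2017, Stamm and Xiang 2019). Put
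\[
E_n=3n+1-2\nu(2n+1)\:,\qquad Q_n^\pm=n^2+n+1\pm\nu(2n+1)\:.
\]
Let $h(z)$ be a solid harmonic of degree $n$, normalized in $L^2$ of the unit sphere. Write $r=|z|$ and $\psi=r^{-2n-1}h$. Navier's equation has the interior solutions
\begin{align*}
V^1h&=z\times\nabla h\:,\qquad V^2h=\nabla h\:,\\
V^3h&=E_n\{r^2\nabla h-(2n+1)zh\}+\tfrac12(n+1)(2n+3)(r^2-1)\nabla h\:.
\end{align*}
As $h$ runs over an orthonormal basis, their boundary values form a complete orthogonal system. The decaying exterior solutions with the same boundary values are, respectively,
\[
r^{-2n-1}z\times\nabla h\:,\qquad
r^{1-2n}\nabla h-\frac{n(2n-1)}{2(E_n+1)}(r^2-1)\nabla\psi\:,\qquad
E_n\nabla\psi\:.
\]

With $D=z\cdot\nabla$, the traction of a displacement $v$ on the sphere is
\[
(C\nabla v)z=\mu\Big\{\frac{2\nu}{1-2\nu}\,z\,{\rm div}\,v+(D-1)v+\nabla(z\cdot v)\Big\}\:.
\]
Substitution shows that it equals $\Lambda^{\rm in}v$ for the interior solutions and $-\Lambda^{\rm ex}v$ for the exterior ones. These factors and the squared boundary norms ${\cal N}$ are
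\[
\begin{array}{c|ccc}
\alpha&{\cal N}&\Lambda^{\rm in}&\Lambda^{\rm ex}\\ \hline
1&n(n+1)&\mu(n-1)&\mu(n+2)\\
2&n(2n+1)&2\mu(n-1)&2\mu Q^-_n/(E_n+1)\\
3&E_n^2(n+1)(2n+1)&2\mu Q^+_n/E_n&2\mu(n+2)
\end{array}
\]

Let a smooth distortion $f$, supported inside the ball, produce the displacement $u$ in the ball and $u^\infty$ in the infinite medium. Test both problems with $v=V^\alpha h$, continued outside by its exterior solution. Integration by parts gives
\[
\Lambda^{\rm in}\int_{r=1}u\cdot v\,dS=-\int f:C\nabla v
=(\Lambda^{\rm in}+\Lambda^{\rm ex})\int_{r=1}u^\infty\cdot v\,dS\:.
\]
The difference $u-u^\infty$ solves the homogeneous equation, so these relations determine it up to a rigid motion.

Sum over the harmonics of each degree with the addition theorem. Regard $T^\alpha=C\nabla V^\alpha$ as a differential operator, in which $n$ is replaced by $D$ acting first on $h$. Then
\begin{gather}
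\Sigma^{pq}_{ij}(z,x)=\Sigma^{\infty\,pq}_{ij}(z-x)-\sum_{\alpha=1}^3T^\alpha_{ij}(z)\,T^\alpha_{pq}(x)\,\Phi_\alpha(z,x)\:,\label{ball}\\
\Phi_\alpha=\sum_nc_\alpha(n)\,|x|^n|z|^nP_n(\cos\vartheta)\:.\nonumber
\end{gather}
Here $\vartheta$ is the angle between $x$ and $z$, and $P_n$ is the Legendre polynomial. The first term is $\Sigma^{\infty\,pq}_{ij}=C_{pqlm}C_{ijkl'}\partial_l\partial_{l'}G^\infty_{km}$, with $G^\infty$ Kelvin's solution. The sums start at $n=2$ for $\alpha=1,2$ and at $n=0$ for $\alpha=3$. The coefficients are $c_\alpha=(2n+1)\Lambda^{\rm ex}/[4\pi{\cal N}\Lambda^{\rm in}(\Lambda^{\rm in}+\Lambda^{\rm ex})]$. With $k_0=1/[8\pi\mu(1-\nu)]$ they become
\begin{gather*}
c_1=\frac{n+2}{4\pi\mu\,n(n^2-1)}\:,\qquad
c_2=\frac{k_0\,Q_n^-}{n(n-1)(4n^2-1)}\:,\\
c_3=\frac{k_0\,(n+2)}{(n+1)(2n+1)(2n+3)\,Q_n^+}\:.
\end{gather*}

These rational functions vanish at infinity, and all their poles have ${\rm Re}\,n\le1$. Partial fractions therefore give $c_\alpha(n)=\int_0^1w_\alpha(\xi)\xi^nd\xi$ for $n\ge2$, where $w_\alpha$ is the sum of the residues of $c_\alpha(n)\xi^{-n-1}$:
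\begin{align*}
w_1&=\frac{(1-\xi)(3-\xi)}{8\pi\mu\,\xi^2}\:,\\
w_2/k_0&=(1-\nu)(\xi^{-2}+\xi^{-1})-(\tfrac74-2\nu)\,\xi^{-3/2}-\tfrac14\,\xi^{-1/2}\:,\\
w_3/k_0&=\xi^{-1/2}-\frac1{1-\nu}+\frac{\xi^{1/2}}{7-8\nu}\\
&\quad+\sum_\pm\frac{(n_\pm+2)\,\xi^{-n_\pm-1}}{(n_\pm+1)(2n_\pm+1)(2n_\pm+3)(n_\pm-n_\mp)}\:.
\end{align*}
The numbers $n_\pm=\frac12(-1-2\nu\pm i\sqrt{3-4\nu^2})$ are the roots of $Q_n^+$, and a limit is taken if they coincide. The generating function of the $P_n$ now sums the series:
\begin{align}
\Phi_\alpha={}&\int_0^1w_\alpha(\xi)\Big\{\frac1{\sqrt{1-2\xi\,x\cdot z+\xi^2|x|^2|z|^2}}-1-\xi\,x\cdot z\Big\}\,d\xi\nonumber\\
&+\delta_{\alpha3}\{c_3(0)+c_3(1)\,x\cdot z\}\:.
\label{Phi}
\end{align}

Let $Y=y-x$, and let $s_*$ be the positive root of $|x+sY|=1$. Eq.~(\ref{K}) becomes
\begin{align}
K^{pq}_{ik}=\epsilon_{klj}Y_l\Big\{&\Big(1-\frac1{s_*}\Big)\Sigma^{\infty\,pq}_{ij}(Y)\nonumber\\
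&-\sum_\alpha\int_1^{s_*}\big[T^\alpha_{ij}(z)T^\alpha_{pq}(x)\Phi_\alpha\big]_{z=x+sY}\,s\,ds\Big\}\:.
\label{Kball}
\end{align}
On the ray, the radicand in Eq.~(\ref{Phi}) is quadratic in $s$. The $s$ integrand thus consists of polynomials, and of polynomials times half-integer powers of that quadratic, so its integral is elementary. Only the quadrature over $\xi$ remains. The result holds for any closed line and for any line with its ends on the sphere.

For the pressure at the centre no quadrature is left. Only $V^3h$ has a dilatation, and it is proportional to $h$. Hence only $\alpha=3$, $n=0$ contributes to the trace of Eq.~(\ref{ball}) at $x=0$:
\[
\Sigma^{pp}_{ij}(z,0)=\frac{\mu(1+\nu)}{2\pi(1-\nu)}\Big\{\frac{3z_iz_j-r^2\delta_{ij}}{r^5}-2\delta_{ij}\Big\}\:.
\]
This is visibly traction-free at $r=1$. Performing the $s$ integral and restoring the radius $a$ of the ball gives
\beq
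\sigma_{pp}(0)=\frac{\mu(1+\nu)}{2\pi(1-\nu)}\int_L\Big(\frac1{|y|^3}-\frac1{a^3}\Big)\,b\cdot(y\times dy)\:.
\eeq
For an edge dislocation along the chord $y=(d,0,y_3)$, with $0<d<a$ and Burgers vector $b\,{\bf e}_2$, this is
\beq
\sigma_{pp}(0)=-\frac{\mu b(1+\nu)}{\pi(1-\nu)\,d}\Big(1-\frac{d^2}{a^2}\Big)^{3/2}\:.
\label{edge}
\eeq
It tends to the classical infinite medium value as $a\to\infty$, and it vanishes as the line leaves the ball.

\section*{References}

\begin{itemize}
\item Agmon, S., Douglis, A., and Nirenberg, L., Comm. Pure Appl. Math., 17, 35 (1964).
\item Akarapu, S., and Zbib, H.M., Philos. Mag., 89, 2149 (2009).
\item Arias, R., arXiv:cond-mat/9711143 (1997).
\item Arias, R., and Lund, F., J. Mech. Phys. Solids, 47, 817 (1999); arXiv:cond-mat/9711155.
\item Bebendorf, M., and Hackbusch, W., Numer. Math., 95, 1 (2003).
\item Brown, L.M., Philos. Mag., 15, 363 (1967).
\item Chu, H.J., Pan, E., Han, X., Wang, J., and Beyerlein, I.J., J. Mech. Phys. Solids, 60, 418 (2012).
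\item Conlon, J.G., Giunti, A., and Otto, F., Calc. Var. Partial Differential Equations, 56, 163 (2017); arXiv:1602.05625.
\item Deng, J., El-Azab, A., and Larson, B.C., Philos. Mag., 88, 3527 (2008).
\item Deng, Y., Li, H., and Liu, H., arXiv:1702.06460 (2017).
\item Edelen, D.G.B., and Lagoudas, D.C., \emph{Gauge Theory and Defects in Solids}, North-Holland (1988).
\item Enciso, A., Garc\'{\i}a-Ferrero, M.A., and Peralta-Salas, D., J. Math. Pures Appl., 119, 85 (2018); arXiv:1702.04327.
\item Eshelby, J.D., and Stroh, A.N., Philos. Mag., 42, 1401 (1951).
\item Gao, Y., and Larson, B.C., J. Mech. Phys. Solids, 83, 104 (2015).
\item Gosling, T.J., and Willis, J.R., J. Mech. Phys. Solids, 42, 1199 (1994).
\item Indenbom, V.L., and Orlov, S.S., J. Appl. Math. Mech., 32, 414 (1968).
\item Johnson, K.L., \emph{Contact Mechanics}, Cambridge University Press (1985).
\item Kolesnikova, A.L., Gutkin, M.Yu., Krasnitckii, S.A., and Romanov, A.E., Int. J. Solids Struct., 50, 1839 (2013).
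\item Meyers, N.G., Ann. Scuola Norm. Sup. Pisa, 17, 189 (1963).
\item Mura, T., Philos. Mag., 8, 843 (1963).
\item Shneiberg, I.Ya., Mat. Issled., 9, 214 (1974).
\item Stamm, B., and Xiang, S., arXiv:1902.02264 (2019).
\item Stein, E.M., \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press (1970).
\item Van der Giessen, E., and Needleman, A., Modelling Simul. Mater. Sci. Eng., 3, 689 (1995).
\item Volterra, V., Ann. Sci. \'Ecole Norm. Sup., 24, 401 (1907).
\item Wang, Y., Zhang, X., and Cai, W., J. Mech. Phys. Solids, 126, 151 (2019); arXiv:1806.11165.
\item Weinberger, C.R., and Cai, W., J. Mech. Phys. Solids, 55, 2027 (2007).
\end{itemize}

\end{document}
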